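\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{chainlem}{Chain Lemma}
\newtheorem*{stretching}{Stretching Lemma}
\newtheorem*{question}{Question}

\def\DNP{Dvo\v{r}\'ak, Norin, and Postle}
\newcommand{\co}[1]{\langle #1\rangle}

\begin{document}
\title{Degenerate Graphs Are Not Flexible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $d$-degenerate graph in which each vertex has a list of $d+1$
colors. Greedy coloring shows that $G$ can be properly colored from its lists.
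Now suppose that some vertices each \emph{request} a color. \DNP\ asked whether
some coloring must satisfy an $\varepsilon$-fraction of the requests, where
$\varepsilon>0$ depends only on $d$. We show that the answer is no for every
$d\ge2$. In fact, there can be arbitrarily many requests, no two of which can be
satisfied together. When $d=2$, our examples are planar and have maximum degree~4.

The same authors used the Alon--Tarsi theorem to show that a single request can
be satisfied whenever $d+1$ is prime. We prove that the orientation needed for
this argument always exists if and only if $d+1$ is a prime power. Finally, we
show that the list packing number of a $d$-degenerate graph can exceed $7d/6$.
\end{abstract}

\section{Introduction}

Greedy coloring gives the most basic upper bound in list coloring. A graph is
\emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$
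edges to earlier vertices. If each vertex $v$ of such a graph has a list $L(v)$
of $d+1$ colors, then coloring in this order yields an \emph{$L$-coloring}, that
is, a proper coloring $\varphi$ with $\varphi(v)\in L(v)$ for all $v$. However,
this procedure gives us little control over the vertices late in the order.

To measure how much control is possible, \DNP~\cite{DNP} introduced list
coloring with requests. A \emph{request} is a pair $(v,c)$ with $c\in L(v)$, and
$\varphi$ \emph{satisfies} it if $\varphi(v)=c$. A graph with list assignment $L$
is \emph{$\varepsilon$-flexible} if, for every set $R$ of requests at distinct
vertices, some $L$-coloring satisfies at least $\varepsilon|R|$ of them. They
proved that one extra color guarantees flexibility.

\begin{thmA}
For each $d\ge0$ there exists $\varepsilon>0$ such that every $d$-degenerate
graph with lists of size $d+2$ is $\varepsilon$-flexible.
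\end{thmA}

The first open problem in their paper asks whether Theorem~A holds with lists of
size $d+1$, either as stated or in a stronger weighted form. It does when
$d\le1$. We show that in every other case it fails, even without weights.

\begin{mainthm}
For all $d\ge2$ and $m\ge1$, there is a $d$-degenerate graph $G$, with lists of
size $d+1$ and $m$ requests at distinct vertices, such that every coloring from
the lists satisfies at most one request. The graph $G$ has $(d^2+2d)m+1$
vertices, maximum degree $2d$, and pathwidth at most $d+1$. If $d=2$, then $G$ is
planar.
\end{mainthm}

So the most that we can hope to guarantee is a single request. Even this is not
obvious, and the known approach is algebraic. An orientation $D$ is
\emph{Alon--Tarsi} if $EE(D)\ne EO(D)$, where these count the spanning Eulerian
subgraphs of $D$ with an even and an odd number of edges. Given an order on
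$V(G)$, let $P_G=\prod(X_v-X_u)$, where the product is over all edges $uv$ with
$u$ before $v$. Alon and Tarsi~\cite{AT} proved the following.

\begin{thmB}
For each orientation $D$ of $G$, the coefficient of $\prod_vX_v^{d^+_D(v)}$ in
$P_G$ is $\pm(EE(D)-EO(D))$. If this is nonzero and $|L(v)|>d^+_D(v)$ for all $v$,
then $G$ has an $L$-coloring.
\end{thmB}

Thus, to satisfy a request at $x$ it is enough to find an Alon--Tarsi orientation
with maximum outdegree at most $d$ in which $x$ is a sink. \DNP~\cite{DNP} showed
that one exists when $d+1$ is prime. We determine exactly how far this method
reaches.

\begin{thm}\label{thm:AT}
For each $d\ge1$, the following are equivalent.
\begin{enumerate}
\item[(1)] For every $d$-degenerate graph $G$ and every $x\in V(G)$, some
Alon--Tarsi orientation of $G$ has maximum outdegree at most $d$ and has $x$ as a
sink.
\item[(2)] $d+1$ is a prime power.
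\end{enumerate}
\end{thm}

In particular, when $d\ge2$ and $d+1$ is a prime power, the number of requests
that can be guaranteed is exactly one, no matter how many are made.

Earlier work on the problem of \DNP\ gave positive answers for special classes.
Bradshaw, Masa\v{r}\'ik, and Stacho~\cite{BMS} handled the $d$-degenerate graphs
of maximum degree $d+1$, as well as the graphs of treewidth 2. Bi and
Bradshaw~\cite{BB} handled the graphs with maximum average degree less than 3,
and Cambie and Cames van Batenburg~\cite{CC} handled the graphs of pathwidth $d$.
So the bound on pathwidth in our Main Theorem is best possible, and when $d=2$ so
is the bound on maximum degree. Kaul, Mathew, Mudrock, and
Pelsmajer~\cite{KMMP} improved the constant in Theorem~A, and showed that one
request can always be satisfied when $G$ is bipartite. Graphs with many pairwise
incompatible requests appear already in~\cite[Section~3]{DNP}, but they lack the
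required degeneracy. The general problem is still cited as a conjecture
in~\cite{FLY}. A very recent preprint of Adak et al.~\cite{Adak} also concerns
requests in degenerate graphs. We have not been able to consult its text, so we
cannot rule out overlap; nothing here depends on it.

\bigskip

Our method has a parallel in the work of Cranston and Rabern~\cite{CR} on
degree-choosability when one specified vertex is short of colors. Their
2-connected obstructions, other than cliques and those where that vertex has
degree 2, grow from three small graphs, one of which is the Moser spindle. The
operation that grows them is \emph{stretching}, which subdivides an edge twice.
With tight lists, a stretched edge relays the color of the specified vertex to a
distant part of the graph. Stretching also interacts well with Alon--Tarsi
orientations.

Both properties also hold for our version of stretching, suited to lists of size
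$d+1$. Our main new observation is that if the lists change along a stretched
edge, then it can relay one color forward and another color backward, renaming
each of them as it goes. This lets two incompatible events force the same color
on a later vertex. Figure~\ref{fig:seed} shows the smallest instance.

Section~\ref{sec:stretch} develops stretching. We prove the Main Theorem in
Section~\ref{sec:many} and Theorem~\ref{thm:AT} in Section~\ref{sec:one}. In
Section~\ref{sec:pack} we turn to list packing, where no bounded number of extra
colors gives an analogue of Theorem~A.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05, vx/.style={circle,draw,inner sep=1.5pt,font=\scriptsize}]
\node[vx,label=above:$w_1$] (w) at (-1.6,0) {123};
\node[vx,label=left:$x$] (x) at (0.9,0) {012};
\node[vx,label=above:$Q_1$] (p) at (2,1) {123};
\node[vx] (pp) at (2,-1) {123};
\node[vx,label=above:$v_1$] (v) at (4,0) {023};
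\node[vx,label=above:$Q_2$] (q) at (6,1) {013};
\node[vx] (qq) at (6,-1) {013};
\node[vx,label=above:$z$] (z) at (8,0) {123};
\node[vx,label=below:$y$] (y) at (3.5,-2.2) {012};
\draw (p)--(pp) (q)--(qq) (p)--(w)--(pp) (p)--(x)--(pp) (p)--(v)--(pp)
      (q)--(v)--(qq) (q)--(z)--(qq);
\draw (w) to[out=-60,in=180] (y);
\draw (z) to[out=-100,in=0] (y);
\end{tikzpicture}
\caption{The graph $H_2$, with each vertex showing its list. Deleting $x$ leaves
the Moser spindle with one edge subdivided by $y$. The two vertical edges are the
cliques $Q_1$ and $Q_2$.}
\label{fig:seed}
\end{figure}

Before treating general $d$, we check this example by hand.

\begin{prop}
Let $\varphi$ be a coloring of $H_2$ from the lists in Figure~\ref{fig:seed}. At
most one of $x$ and $z$ has color 1, and if either does, then $\varphi(y)=0$.
\end{prop}
\begin{proof}
If $\varphi(x)=1$, then $Q_1$ uses $\{2,3\}$, so $\varphi(w_1)=1$ and
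$\varphi(v_1)=0$. Now $Q_2$ uses $\{1,3\}$, so $\varphi(z)=2$. If instead
$\varphi(z)=1$, then $Q_2$ uses $\{0,3\}$, so $\varphi(v_1)=2$. Now $Q_1$ uses
$\{1,3\}$, so $\varphi(w_1)=2$. In each case, both 1 and 2 appear on neighbors
of $y$.
\end{proof}

\section{Stretching, chains, and polynomials}
\label{sec:stretch}

Fix $d\ge1$. To \emph{stretch} an edge $uv$ (from $u$ toward $v$), we delete it,
add a clique $Q$ on $d$ new vertices and one more new vertex $u'$, join both $u$
and $u'$ to all of $Q$, and add the edge $u'v$. This is the Haj\'os construction
applied with $K_{d+2}$. When $d=1$, it is the stretching operation of~\cite{CR}.

Stretching $r$ times, always at the new edge incident to $v$, produces a
\emph{chain} of length $r$. This consists of vertices $v_0,\ldots,v_r$ and cliques
$Q_1,\ldots,Q_r$ of size $d$, where $v_{i-1}$ and $v_i$ are joined to all of
$Q_i$. Here $v_0=u$, and $v_r$ is adjacent to $v$. Our first lemma describes how
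a chain relays colors.

\begin{chainlem}
Let $M$ be a set of $d-1$ colors. Let $a_1,\ldots,a_{r+1}$ and $b_1,\ldots,b_r$ be
colors outside $M$ such that $b_i\notin\{a_i,a_{i+1}\}$ for all $i$. In a chain of
length $r$, for each $i\in\{1,\ldots,r\}$ give the list $M\cup\{a_i,b_i\}$ to
every vertex of $Q_i$, and give the list $M\cup\{a_{i+1},b_i\}$ to $v_i$. Give any
list to $v_0$, and let $\varphi$ be a coloring from these lists.
\begin{enumerate}
\item[(1)] If $\varphi(v_0)=a_1$, then $\varphi(Q_i)=M\cup\{b_i\}$ and
$\varphi(v_i)=a_{i+1}$ for all $i\ge1$.
\item[(2)] If $\varphi(v_r)=b_r$, then $\varphi(Q_i)=M\cup\{a_i\}$ and
$\varphi(v_i)=b_i$ for all $i\ge1$. Further, $\varphi(v_0)\ne a_1$.
\end{enumerate}
\end{chainlem}
\begin{proof}
Each $Q_i$ uses all but one of the $d+1$ colors in its list. If
$\varphi(v_{i-1})=a_i$, then the unused color is $a_i$. So
$\varphi(Q_i)=M\cup\{b_i\}$, which leaves only $a_{i+1}$ for $v_i$. Now (1)
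follows by induction on $i$.

If $\varphi(v_i)=b_i$, then the unused color is $b_i$, so
$\varphi(Q_i)=M\cup\{a_i\}$. When $i\ge2$ this leaves only $b_{i-1}$ for
$v_{i-1}$, and when $i=1$ it forbids $a_1$ at $v_0$. So (2) follows by downward
induction on $i$.
\end{proof}

For Alon--Tarsi orientations, we follow~\cite{CR} and work with pairs $(G,h)$,
where $h\colon V(G)\to\mathbb{N}$ records how many colors each vertex has lost.
We measure the loss from $d+1$, rather than from the degree. We also allow $G$ to
have parallel edges (but not loops), in which case we call it a multigraph.

Let $I$ be the ideal generated by the powers $X_v^{d+1}$ of all variables in use,
and write $X^h$ for $\prod_vX_v^{h(v)}$. We say that \emph{$(G,h)$ is AT} if
$X^hP_G\notin I$. Equivalently, some monomial with nonzero coefficient in $P_G$
has degree at most $d-h(v)$ in each $X_v$. For a graph $G$, Theorem~B shows that
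this happens precisely when $G$ has an Alon--Tarsi orientation with
$d^+(v)\le d-h(v)$ for all $v$. The next lemma is our analogue of the lemma of the
same name in~\cite{CR}. We will use it to remove parallel edges.

\begin{stretching}
Let $G$ be a multigraph, with an order showing that it is $d$-degenerate, and let
$e=uv$ be an edge with $u$ before $v$. Form $G'$ by stretching $e$, and extend $h$
to $h'$ by giving label 0 to each new vertex. Now $G'$ is $d$-degenerate, and if
$(G,h)$ is not AT, then neither is $(G',h')$.
\end{stretching}
\begin{proof}
For the first statement, insert the vertices of $Q$, followed by $u'$, just before
$v$ in the order.

For the second, let $K=G'[Q\cup\{u,u'\}]$. Adding the edge $uu'$ to $K$ gives
$K_{d+2}$, so $(X_{u'}-X_u)P_K$ is a Vandermonde determinant in $d+2$ variables.
Each of its monomials contains some variable to the power $d+1$, so it lies in
$I$. Thus
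\[
P_{G'}=P_K\,(X_v-X_{u'})\,P_{G-e}\equiv P_K\,(X_v-X_u)\,P_{G-e}=P_KP_G \pmod I.
\]
Hence $X^hP_G\in I$ implies $X^{h'}P_{G'}\in I$.
\end{proof}

\section{When there are many requests}
\label{sec:many}

In this section $d\ge2$. We first extend Figure~\ref{fig:seed} to a graph $H_d$,
and then we glue copies of $H_d$ together at cutvertices.

Start with an edge $xy$ and stretch it $d$ times. This gives a chain of length
$d$ with $v_0=x$ and with $v_d$ adjacent to $y$; let $z=v_d$. For each
$i\in\{1,\ldots,d-1\}$, add a vertex $w_i$ adjacent to $y$ and to all of $Q_i$.
The result is $H_d$. Note that the neighbors of $y$ are
$w_1,\ldots,w_{d-1},z$.

To define the lists, let $M=\{d+1,\ldots,2d-1\}$ and let
\[
(a_1,\ldots,a_{d+1})=(1,\ldots,d-1,\,0,\,d),\qquad
(b_1,\ldots,b_d)=(d,\,1,\ldots,d-1).
\]
We check that $b_i\notin\{a_i,a_{i+1}\}$. For $i=1$ this holds because $a_j=d$
only when $j=d+1\ge3$. For $i\ge2$ it holds because $a_j=i-1$ only when $j=i-1$.
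Give lists to the chain as in the Chain Lemma, and let
\[
L(w_i)=M\cup\{a_i,b_i\},\qquad L(x)=L(y)=\{0,1,\ldots,d\}.
\]
Every list has size $d+1$.

\begin{mainlem}
Let $\varphi$ be an $L$-coloring of $H_d$.
\begin{enumerate}
\item[(1)] If $\varphi(x)=1$, then $\varphi(y)=0$.
\item[(2)] If $\varphi(z)=d-1$, then $\varphi(x)\ne1$ and $\varphi(y)=0$.
\end{enumerate}
\end{mainlem}
\begin{proof}
Since $w_i$ has the same list as $Q_i$, it gets the unique color of that list that
is missing from $Q_i$.

Suppose $\varphi(x)=1=a_1$. By part (1) of the Chain Lemma, the neighbors
$w_1,\ldots,w_{d-1},z$ of $y$ have colors $a_1,\ldots,a_{d-1},a_{d+1}$. These are
$1,\ldots,d$, so $\varphi(y)=0$.

Suppose instead that $\varphi(z)=d-1=b_d$. By part (2) of the Chain Lemma,
$\varphi(x)\ne1$ and the neighbors of $y$ have colors $b_1,\ldots,b_d$. These are
again $1,\ldots,d$, in a different order, so $\varphi(y)=0$.
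\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take copies $H^1,\ldots,H^m$ of $H_d$, each with its lists and with the request
$(z,d-1)$. Whenever $j$ is even, swap the names of colors 0 and 1 throughout
$H^j$, including in its request. For each $j<m$, identify the vertex $y$ of $H^j$
with the vertex $x$ of $H^{j+1}$; both have the list $\{0,\ldots,d\}$. Call the
resulting graph $G$, and let $x_j$ and $x_{j+1}$ denote the copies of $x$ and $y$
in $H^j$.

Fix a coloring of $G$ from its lists. Call $x_j$ \emph{active} if $j$ is odd and
$x_j$ has color 1, or if $j$ is even and $x_j$ has color 0. By part (1) of the
Main Lemma, if $x_j$ is active, then so is $x_{j+1}$. By part (2), if the request
in $H^j$ is satisfied, then $x_{j+1}$ is active and $x_j$ is not. Thus, the
request in $H^j$ can be satisfied only if $x_{j+1}$ is the first active vertex. So
at most one request is satisfied.

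Now we verify the properties of $G$. Order each copy of $H_d$ as
\[
x,\ Q_1,w_1,v_1,\ \ldots,\ Q_{d-1},w_{d-1},v_{d-1},\ Q_d,z,\ y.
\]
Within its copy, $x$ has no earlier neighbor and every other vertex has at most
$d$. Concatenating these orders shows that $G$ is $d$-degenerate. Each copy has
$d^2+d+(d-1)+1=d^2+2d$ vertices other than $x$. The vertices in the cliques $Q_i$
have degree at most $d+2\le2d$, each $w_i$ and $z$ has degree $d+1$, and all other
vertices have degree at most $2d$, with equality at $v_1$.

For a path decomposition of $H_d$, take the bags $Q_i\cup\{v_{i-1},y\}$,
$Q_i\cup\{w_i,y\}$, and $Q_i\cup\{v_i,y\}$ for $i=1,\ldots,d$ in turn, omitting the
middle bag when $i=d$. Each bag has size $d+2$, the first contains $x$, and the
last contains $y$. So these decompositions can be concatenated, and $G$ has
pathwidth at most $d+1$. Finally, if $d=2$, then every block of $G$ is the planar
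graph in Figure~\ref{fig:seed}, so $G$ is planar.
\end{proof}

\section{When there is one request}
\label{sec:one}

Now we prove Theorem~\ref{thm:AT}. Let $h_x$ be the labeling with $h_x(x)=d$ and
$h_x(v)=0$ for every other vertex $v$. Statement (1) of the theorem says that
$(G,h_x)$ is AT whenever $G$ is $d$-degenerate. We begin with the positive
direction, where the $d$ lost colors can be spread over the graph arbitrarily.
When $d+1$ is prime, this was proved in~\cite{DNP} by computing coefficients. We
instead use the standard fact that, when $d+1$ is a power of the characteristic,
the ideal $I$ is unaffected by a linear change of variables.

\begin{lem}\label{lem:primepower}
Let $d+1$ be a power of a prime $p$. If $G$ is $d$-degenerate and
$\sum_vh(v)\le d$, then $(G,h)$ is AT.
\end{lem}
\begin{proof}
By increasing some label, we can assume $\sum_vh(v)=d$. It suffices to show that
$X^hP_G\notin I$ over $\mathbb{F}_p$. Fix an order showing that $G$ is
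$d$-degenerate, let $u$ be its first vertex, and let $e(v)$ count the edges from
$v$ to earlier vertices. The monomial $\prod_vX_v^{e(v)}$ has coefficient 1 in
$P_G$, since it is the le\-xi\-co\-graph\-ic\-al\-ly leading monomial when later variables
take priority. It does not involve $X_u$, and all of its exponents are at most
$d$.

Change variables to $T=X_u$ and $Y_v=X_v-X_u$, for $v\ne u$. Since
$Y_v^{d+1}=X_v^{d+1}-X_u^{d+1}$ over $\mathbb{F}_p$, the ideal $I$ is generated by
$T^{d+1}$ and the powers $Y_v^{d+1}$. Since $P_G$ is a product of differences, we
rewrite it in the new variables by replacing $X_u$ with 0 and each other $X_v$ with
$Y_v$. Also, $X^h$ equals $T^d$ plus terms of smaller degree in $T$. So
$T^d\prod_{v\ne u}Y_v^{e(v)}$ has coefficient 1 in $X^hP_G$. This monomial is not
in $I$, so neither is $X^hP_G$.
\end{proof}

For the other direction we work with multigraphs, where we need only make a single
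coefficient vanish. Call an ordered multigraph $G$ \emph{full} if every vertex
other than the first has exactly $d$ edges to earlier vertices. Now $P_G$ is
homogeneous of degree $d(|V(G)|-1)$. So for each homogeneous polynomial $g$ of
degree $d$, the only monomial of $gP_G$ that can lie outside $I$ is $\prod_vX_v^d$.
We denote its coefficient by $\co{g}_G$. In particular, $(G,h_x)$ is AT if and only
if $\co{X_x^d}_G\ne0$.

Let $v$ be the last vertex of a full multigraph $G$, and let $u_1,\ldots,u_d$ be
the other ends of its edges, listed with multiplicity. If $g$ has degree $d-j$ and
does not involve $X_v$, then extracting the coefficient of $X_v^{d-j}$ from
$\prod_i(X_v-X_{u_i})$ gives
\begin{equation}\label{eq:elim}
\co{X_v^jg}_G=(-1)^j\co{e_j(X_{u_1},\ldots,X_{u_d})\,g}_{G-v},
\end{equation}
where $e_j$ is the $j$th elementary symmetric polynomial. The case $j=0$ shows that
adding later vertices does not change $\co{g}_G$, so we drop the subscript.

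\begin{lem}\label{lem:notprimepower}
If $d\ge1$ and $d+1$ is not a prime power, then there exist a $d$-degenerate graph
$G$ and a vertex $x$ such that $(G,h_x)$ is not AT.
\end{lem}
\begin{proof}
Write $d+1=ab$, where $a,b\ge2$ and $\gcd(a,b)=1$. Start with a vertex $u$, and add
vertices $y$ and $z$, each joined to $u$ by $d$ parallel edges. Let
\[
g=X_y^{a-1}X_z^{b-1}X_u^{ab-a-b},
\]
which has degree $d-1$. Since $\co{X_u^d}=1$, two applications of~\eqref{eq:elim}
give
\[
\co{X_y^iX_z^jX_u^{d-i-j}}=(-1)^{i+j}\binom di\binom dj
\qquad\text{whenever } i+j\le d.
\]
Thus $\co{gX_u}\ne0$. For each vertex $v$ of a full multigraph that begins with
$u,y,z$, let $\mu(v)=\co{gX_v}/\co{gX_u}$. We have $\mu(u)=1$ and
\[
\mu(y)=-\binom da\Big/\binom d{a-1}=-\frac{d+1-a}a=1-b.
\]
Similarly, $\mu(z)=1-a$. If a later vertex $v$ has edges back to
$u_1,\ldots,u_d$, then the case $j=1$ of~\eqref{eq:elim} gives
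$\mu(v)=-\sum_i\mu(u_i)$.

Let $S$ be the set of all values $\mu(v)$, over all such multigraphs. Any finitely
many of these values occur together in one multigraph, since we can take disjoint
copies of the vertices added after $z$. So whenever $d$ integers lie in $S$, with
repetition allowed, the negative of their sum also lies in $S$. Given
$p,q,r\in S$, we get $t\in S$, where $t=-(p+q+(d-2)r)$, and hence
\[
p+q-r=-(t+(d-1)r)\in S.
\]
Thus $S$ is closed under adding and subtracting differences of its elements. Both
$a$ and $b$ are such differences, and $\gcd(a,b)=1$, so $0\in S$.

Choose a multigraph containing a vertex $v$ with $\mu(v)=0$. Add a last vertex $x$
with $a-1$ edges to $y$, with $b-1$ edges to $z$, with $ab-a-b$ edges to $u$, and
with one edge to $v$. The resulting multigraph $G_0$ is full, and the case $j=d$
of~\eqref{eq:elim} gives $\co{X_x^d}=(-1)^d\co{gX_v}=0$. So $(G_0,h_x)$ is not AT.
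Form $G$ by stretching each edge of $G_0$ once, from its earlier end toward its
later end. Now $G$ has no parallel edges, and we are done by the Stretching Lemma.
\end{proof}

For example, when $d=5$ the values of $\mu$ on $u,y,z$ are $1,-2,-1$, so we can give
$v$ three edges to $u$ and one edge to each of $y$ and $z$.
Lemmas~\ref{lem:primepower} and~\ref{lem:notprimepower} together prove
Theorem~\ref{thm:AT}. By Theorem~B, the first of them also gives the following.

\begin{cor}\label{cor:one}
If $d+1$ is a prime power, then in a $d$-degenerate graph with lists of size $d+1$,
each request is satisfied by some coloring from the lists.
\end{cor}

\section{Flexibility and Packing}
\label{sec:pack}

A much stronger form of flexibility was introduced by Cambie, Cames van Batenburg,
Davies, and Kang~\cite{CCDK}. When all lists have size $k$, a \emph{packing}
consists of $L$-colorings $\varphi_1,\ldots,\varphi_k$ such that each possible
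request is satisfied by exactly one of them. The \emph{list packing number}
$\chi_\ell^\star(G)$ is the least $k$ such that every assignment of lists of size
$k$ has a packing. They showed that $\chi_\ell^\star(G)\le2d$ when $G$ is
$d$-degenerate, and gave examples with $\chi_\ell^\star(G)\ge d+2$. In view of
Theorem~A, we might expect $d+2$ colors to be enough. In this section we show that
they are far from enough. To our knowledge, the difference between the list packing
number and the choice number was not previously known to be unbounded.

Like the lower bounds in~\cite{CCDK}, ours ends with a violation of Hall's
condition. To reach it, we first translate the problem into one about permutations.
Let $[k]=\{1,\ldots,k\}$, and call the elements of $[k]\times[k]$ \emph{cells}. For
a permutation $\pi$ of $[k]$, a \emph{$\pi$-run} is a set of cells in which every
two distinct cells $(i,j)$ and $(i',j')$ satisfy $(\pi(i)-\pi(i'))(j-j')>0$. A
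permutation $\sigma$ \emph{avoids} a set of cells if the set contains no cell
$(i,\sigma(i))$.

\begin{lem}\label{lem:patterns}
Suppose that every $d$-degenerate graph with lists of size $k$ has a packing. Then
there is a set $\Pi$ of permutations of $[k]$, containing the identity, with the
following property. Every union of at most $d$ sets, each a $\pi$-run for some
$\pi\in\Pi$, is avoided by some member of $\Pi$.
\end{lem}
\begin{proof}
Fix a large integer $N$, and let $G_0$ be the graph with no vertices. Form
$G_{t+1}$ from $G_t$ as follows. For each $k$-set $S\subseteq[N]$ and each set $U$
of at most $d$ vertices of $G_t$, add a vertex with list $S$ and neighborhood $U$.
Let $T=k!+1$. Since $G_T$ is $d$-degenerate, it has a packing
$\varphi_1,\ldots,\varphi_k$. The \emph{pattern} of a vertex $v$ is the permutation
$\pi$ such that $\varphi_i(v)$ is the $\pi(i)$th smallest color in $L(v)$, for all
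$i$. Let $\Pi_t(S)$ be the set of patterns of the vertices of $G_t$ with list $S$.

By Ramsey's theorem, if $N$ is large enough, then there is a set $Z$ of $k^2+2k$
colors such that $(\Pi_1(S),\ldots,\Pi_T(S))$ is the same for all $k$-sets
$S\subseteq Z$. Call this sequence $(\Pi_1,\ldots,\Pi_T)$. Its terms are nonempty and
nested, so $\Pi_t=\Pi_{t+1}$ for some $t$. Let $\Pi=\Pi_t$. By renumbering the
colorings, we can assume that $\Pi$ contains the identity.

Choose $c_1<\cdots<c_k$ in $Z$ so that $k$ other colors of $Z$ lie below $c_1$, above
$c_k$, and between each consecutive pair. Consider a $\pi$-run, where $\pi\in\Pi$.
Because of these gaps, some $k$-set $S\subseteq Z$ has $c_j$ as its $\pi(i)$th
smallest color for every cell $(i,j)$ in the run. Since $\pi\in\Pi_t(S)$, some vertex
$u$ of $G_t$ has $\varphi_i(u)=c_j$ for all of these cells. Given at most $d$ runs,
choose one such vertex for each, and let $U$ be the set of chosen vertices. The
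vertex added in $G_{t+1}$ for $U$ and the list $\{c_1,\ldots,c_k\}$ has its pattern in
$\Pi$. Since each $\varphi_i$ is proper, this pattern avoids all of the runs.
\end{proof}

\begin{thm}
For every $d\ge6$, some $d$-degenerate graph $G$ has $\chi_\ell^\star(G)>7d/6$.
\end{thm}
\begin{proof}
By taking a disjoint union, it suffices to find, for each $k\le7d/6$, a
$d$-degenerate graph with lists of size $k$ and no packing. If $k\le6$, then we take
$K_7$. So let $k\ge7$ and $s=\lfloor k/7\rfloor$, and note that $k-s-1\le d$. Suppose
that no such graph exists, and let $\Pi$ be given by Lemma~\ref{lem:patterns}. Below,
intervals consist of integers, and $A<B$ means that every element of $A$ is less
than every element of $B$.

First we find a useful member of $\Pi$. The cells $(i,j)$ with $-3s<j-i<k-4s$ lie on
$k-s-1$ diagonals, and each diagonal is a run for the identity. So there is
$\sigma\in\Pi$ such that every $i$ has either $\sigma(i)\le i-3s$ or
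$\sigma(i)\ge i+k-4s$. Let
\[
A=\sigma^{-1}\big((k-3s,k-2s]\big),\quad B=(2s,3s],\quad C=(4s,5s],\quad
D=\sigma^{-1}\big((2s,3s]\big).
\]
Each of these sets has size $s$. The first alternative for $\sigma(i)$ is impossible
on $A\cup B$, and (since $k\ge7s$) the second is impossible on $C\cup D$. Thus
$A\subseteq[1,2s]$, $\sigma(B)\subseteq(k-2s,k]$, $\sigma(C)\subseteq[1,2s]$, and
$D\subseteq(5s,k]$. Hence
\[
A<B<C<D\qquad\text{and}\qquad\sigma(C)<\sigma(D)<\sigma(A)<\sigma(B).
\]

Let $J=A\cup B\cup C\cup D$ and $\ell=k-4s+1$. Since $|J|+\ell>k$, no permutation
avoids $J\times[\ell]$. So it suffices to cover $J\times[\ell]$ with $k-s-1$ runs. For
$i\in J$, let $r(i)$ be the rank of $i$ in $J$, and let $r'(i)$ be the rank of
$\sigma(i)$ in $\sigma(J)$, where the smallest element has rank 1.

For each $\delta$ with $-2s<\delta<\ell-2s$, the cells $(i,r(i)+\delta)$ in
$J\times[\ell]$ form a run for the identity. These $k-4s$ runs cover every cell of
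$J\times[\ell]$ outside of
\[
\big(C\times[1,s]\big)\cup\big(D\times[1,2s]\big)\cup
\big(A\times(\ell-2s,\ell]\big)\cup\big(B\times(\ell-s,\ell]\big).
\]
The function $r'$ maps $C,D,A,B$ to the four consecutive intervals of length $s$ in
$[4s]$. So a cell $(i,j)$ in one of the first two rectangles has
$j-r'(i)\in[1-2s,s-1]$, and a cell in one of the last two has
$j-r'(i)-(\ell-3s)\in[1-2s,s-1]$. For each $\delta\in[1-2s,s-1]$, take the cells
$(i,r'(i)+\delta)$ with $i\in C\cup D$, together with the cells
$(i,r'(i)+\delta+\ell-3s)$ with $i\in A\cup B$, keeping only those in $J\times[\ell]$.
Since $\ell\ge3s$, they form a $\sigma$-run. These $3s-1$ runs complete the cover,
and in total we have used $k-s-1$ runs. This contradicts Lemma~\ref{lem:patterns}.
\end{proof}

Two natural problems are not settled by our results. Lemma~\ref{lem:notprimepower}
shows only that Theorem~B cannot extend Corollary~\ref{cor:one} to other values of
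$d$; it does not give a request that fails. And for packing, a gap remains between
$7d/6$ and $2d$.

\begin{question}
When $d+1$ is not a prime power, can a single request always be satisfied in a
$d$-degenerate graph with lists of size $d+1$? (The first case is $d=5$.) How large
can $\chi_\ell^\star(G)/d$ be when $G$ is $d$-degenerate and $d$ tends to infinity?
\end{question}

\end{document}
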